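\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rk}{rank}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}

\title{Covering Matroid Circuits by Graphs\\ and the List Coloring Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph on the elements of a matroid $\cM$ covers $\cM$ if every stable set of the graph is independent in $\cM$. B\'erczi and Schwarcz conjectured that a matroid consisting of two disjoint bases is always covered by a graph of maximum degree two. We show that no constant degree suffices, and we find the correct bound: in the worst case, a matroid on $n$ elements consisting of $k\ge2$ disjoint bases requires average degree $\Theta(n/\log_k n)$. For $k=2$ we also give explicit binary matroids that require average degree $n^{1-o(1)}$, and matroids for which every reduction to a partition matroid has a part of size $\Omega(n)$.

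In addition, we disprove the conjectured extension of Galvin's list coloring theorem to two matroids, for every number of colors $k\ge 2$.
\end{abstract}

\section{Introduction}

Many problems that are open for general matroids become easy when independence can be guaranteed by avoiding a few forbidden pairs. This principle underlies results on partitioning into common independent sets \cite{DM76}, on list coloring \cite{BSY21} and on local search \cite{FNSW11}. It is natural to ask how many pairs must be forbidden in an arbitrary matroid.

\begin{definition}
Let $\cM$ be a loopless matroid on $E$. A graph $G$ with vertex set $E$ \emph{covers} $\cM$ if every circuit contains both ends of an edge, or equivalently, if every stable set of $G$ is independent in $\cM$. We write $\tau(\cM)$ for the least number of edges in such a graph.
\end{definition}

A matroid is \emph{$k$-coverable} if its ground set is a union of $k$ independent sets. By greedy coloring, a matroid covered by a graph of maximum degree $\Delta$ is $(\Delta+1)$-coverable. The question is whether some converse holds.

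B\'erczi, Schwarcz and Yamaguchi \cite{BSY21} considered covers by vertex-disjoint cliques. Such a cover is a partition of $E$ in which every set with at most one element from each part is independent; we call it a \emph{partition reduction}. They conjectured that every $k$-coverable matroid has a partition reduction with parts of size at most $2k$, and they proved this for graphic matroids, paving matroids and gammoids. Abdolazimi, Karlin, Klein and Oveis Gharan \cite{AKKO21} refuted the conjecture with the matroid of all nonzero vectors of $\bF_2^d$. There $k$ is about $2^d/d$, and some part must have size $\Omega(k\log k)$.

That example is very dense, and it says nothing about small $k$. B\'erczi and Schwarcz \cite{BS24} later proposed that for two bases one can always use a $2$-regular graph, or even a path. We state the weakest form of their conjecture.

\begin{conjecture}[\cite{BS24}]\label{conj:cover}
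If the ground set of $\cM$ is the disjoint union of two bases, then $\cM$ is covered by a graph of maximum degree at most two.
\end{conjecture}

A matroid is \emph{strongly base orderable} if any two bases $A,B$ admit a bijection $\pi:A\to B$ such that $(A\setminus X)\cup\pi(X)$ is a base for all $X\subseteq A$. For these matroids a perfect matching suffices, so the conjecture says that every matroid is nearly strongly base orderable. It is verified in \cite{BS24} for graphic matroids, paving matroids and spikes. It would give $\tau(\cM)\le n$, where $n=|E|$. Our main result shows that the truth is nearly quadratic, and determines it up to a constant factor for every $k$.

\begin{theorem}[Main]\label{thm:main}
There is an absolute constant $c_0>0$ such that the following holds whenever $k\ge2$ and $n\ge1000$ is a multiple of $k$.
\begin{enumerate}
\item Some matroid $\cM$ on $n$ elements is the disjoint union of $k$ bases and has $\tau(\cM)\ge c_0n^2/\log_k n$.
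\item Every $k$-coverable matroid $\cM$ on $n$ elements has $\tau(\cM)\le 5n^2/\log_k n$.
\end{enumerate}
\end{theorem}

The matroids in the first part are random. Almost the same bound holds for explicit binary ones.

\begin{theorem}\label{thm:binary}
There is an explicit infinite family of binary matroids $\cM$, each the disjoint union of two bases, with $\tau(\cM)\ge n^{2-o(1)}$, where $n$ is the number of elements.
\end{theorem}

Both lower bounds grow out of the key idea of \cite{AKKO21}. In a partition reduction of the nonzero vectors of $\bF_2^d$, every line $\{x,y,x+y\}$ has two points in the same part. Lines are plentiful and spread evenly over the pairs of points, so counting pairs produces a large part. We observe that this count applies to any graph, and that it survives when the lines are made longer. Longer lines constrain the rank much less. Our main task is to show that a large, evenly spread family of them fits inside a union of just two bases.

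The same construction shows that no function of $k$ can replace $2k$ in the conjecture of \cite{BSY21}. It also shows that their theorem on gammoids does not extend to strongly base orderable matroids.

\begin{theorem}\label{thm:partition}
There is a constant $\gamma>0$ such that, for every $n\ge400$ divisible by $4$, some $2$-coverable matroid on $n$ elements has a part of size more than $\gamma n$ in every partition reduction. The same is true of some $4$-coverable strongly base orderable matroid on $n$ elements.
\end{theorem}

Finally, we turn to the problem for which partition reductions were studied in \cite{BSY21}. Given matroids $\cM,\cN$ on $E$, call a coloring of $E$ \emph{proper} if each color class is independent in both. Let $\chi(\cM,\cN)$ be the least number of colors in a proper coloring. Let $\chi_\ell(\cM,\cN)$ be the least $k$ such that a proper coloring can be chosen from any assignment of lists of $k$ colors to the elements. The two numbers agree when $\cM=\cN$ \cite{Sey98}, for two partition matroids by Galvin's theorem \cite{Gal95}, and for two partition matroids with arbitrary capacities \cite{Guo24}.

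\begin{conjecture}[\cite{Kir13,BSY21}; see \cite{Guo24}]\label{conj:list}
Any two loopless matroids on the same ground set satisfy $\chi_\ell(\cM,\cN)=\chi(\cM,\cN)$.
\end{conjecture}

This fails as well. Here no counting is needed, only the lines of $\bF_2^3$.

\begin{theorem}\label{thm:list}
For every $k\ge2$ there are a graphic matroid $\cM$ and a partition matroid $\cN$ with $\chi(\cM,\cN)=k<\chi_\ell(\cM,\cN)$.
\end{theorem}

\paragraph{Related Work.}
Leichter, Moseley and Pruhs \cite{LMP22} ruled out a relaxed form of partition reduction, again for the dense matroid $\bF_2^d\setminus\{0\}$. B\'erczi and Schwarcz \cite{BS22} proved lower bounds for partition reductions that must preserve the rank; we make no such requirement. To our knowledge, no superlinear lower bound on $\tau$ was known for any fixed $k$. On the positive side, Berger and Guo \cite{BG25}, extending the topological method of \cite{AB06}, proved a bound that implies $\chi_\ell\le2\chi$. See \cite{AMP26} for recent coloring algorithms.

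We use several ideas from elsewhere. The rank function in Lemma~\ref{lem:plant} is a predimension in the style of Hrushovski \cite{Hru93}, cut off as in the matroids of Balcan and Harvey \cite{BH18}. Random dependencies were used in a similar way in \cite{DGGW20} to build spanoids, which need not satisfy the matroid axioms. The binary matroids come from the lifted codes of Guo, Kopparty and Sudan \cite{GKS13}, and Lemma~\ref{lem:lift} is their dimension argument. Lemma~\ref{lem:petals} combines the sampling argument of Katz and Trevisan \cite{KT00} with an averaging step familiar from contention resolution \cite{FSZ16}. The graph $K_4$ is the classical obstruction to partitioning into common bases \cite{DM76}, and gadgets that encode constraints in such partitions appear in the hardness proofs of \cite{BS21,HKK24}.

\section{Main Technical Theorem}\label{sec:tech}

Throughout this section $k\ge2$, the ground set $E$ has $n=kR$ elements for an integer $R$, and $c:=2\cdot10^{-7}$. We show that one matroid can defeat a very large family of sparse graphs.

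\begin{theorem}[Main Technical]\label{thm:tech}
Let $t\ge3$ be an integer with $n\ge80t$. Let $\cG$ be a family of at most $\frac12\exp(nk^t)$ graphs on $E$, each with at most $cn^2/t$ edges. Then there is a matroid on $E$ that is the disjoint union of $k$ bases and is covered by no graph in $\cG$.
\end{theorem}

We rely on Edmonds' covering theorem.

\begin{fact}[\cite{Edm65}]\label{fact:edmonds}
A matroid is $k$-coverable if and only if $|S|\le k\cdot\rk(S)$ for every set $S$ of elements.
\end{fact}

Let $\cL$ be a finite family of nonempty subsets of $E$, which we call \emph{lines}. For $Y\subseteq E$, let $h(Y)$ be the number of lines contained in $Y$, counted with multiplicity, and let
\[
\delta(Y):=|Y|-h(Y).
\]
The function $h$ is supermodular, so $\delta$ is submodular. Call $Y$ \emph{small} if $|Y|\le 3R/2$. Call $\cL$ \emph{sparse} if $h(Y)\le|Y|/6$ for every small $Y$. Sparsity puts no direct limit on the total number of lines, and in our applications $\delta(E)$ is very negative. We therefore use $\delta$ on small sets only, and define
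\begin{equation}\label{eq:rank}
r(S):=\min\bigl(\{R\}\cup\{\delta(Y): Y\supseteq S,\ Y\text{ small}\}\bigr).
\end{equation}

\begin{lemma}\label{lem:plant}
If $\cL$ is sparse, then $r$ is the rank function of a matroid $\cM(\cL)$ that is the disjoint union of $k$ bases and in which every line is dependent. Moreover, all small sets $Y,Z$ satisfy
\begin{equation}\label{eq:uncross}
\delta(Y)+\delta(Z)\ge\delta(Y\cap Z)+r(Y\cup Z).
\end{equation}
\end{lemma}

\begin{proof}
We begin with \eqref{eq:uncross}. If $Y\cup Z$ is small, it follows from the submodularity of $\delta$. Otherwise $|Y\cup Z|>3R/2$. Sparsity gives $h(Y),h(Z)\le R/4$, so
\[
\delta(Y)+\delta(Z)\ge|Y\cap Z|+|Y\cup Z|-\frac R2\ge\delta(Y\cap Z)+R\ge\delta(Y\cap Z)+r(Y\cup Z).
\]

The function $r$ is integer valued and monotone. We have $r(S)\le|S|$, by taking $Y=S$ when $|S|\le R$. Sparsity also gives
\begin{equation}\label{eq:dense}
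r(S)\ge\min\{R,\,5|S|/6\}\ge|S|/k.
\end{equation}
It remains to check that $r(S)+r(T)\ge r(S\cap T)+r(S\cup T)$. If $r(S)=R$ or $r(T)=R$, this follows from monotonicity and $r\le R$. Otherwise choose small sets $Y\supseteq S$ and $Z\supseteq T$ attaining the minima in \eqref{eq:rank}. Then apply \eqref{eq:uncross}, together with $\delta(Y\cap Z)\ge r(S\cap T)$ and $r(Y\cup Z)\ge r(S\cup T)$.

So $r$ is a matroid rank function. By \eqref{eq:dense} and Fact~\ref{fact:edmonds}, the $kR$ elements split into $k$ independent sets. Each has size at most $R$, so each is a base. Finally, a line $L$ with $|L|>R$ is dependent because $r\le R$. A line with $|L|\le R$ is small, and then $r(L)\le\delta(L)<|L|$.
\end{proof}

For the rest of the section, let $t$ be as in Theorem~\ref{thm:tech}. Let $\cL$ consist of $m:=nk^{2t}$ independent, uniformly random subsets of $E$ of size $40t$.

\begin{lemma}\label{lem:sparse}
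The family $\cL$ is sparse with probability at least $0.9$.
\end{lemma}

\begin{proof}
Fix a small set $Y$ of size $a\ge1$, and let $x:=a/n\le 3/(2k)$. Then $x\le3/4$, which gives $e\le x^{-4}$ and $6e\le x^{-10}$. Since $k^{3/5}\ge2^{3/5}>3/2$, we also have $x\le k^{-2/5}$, which gives $k^{2t}\le x^{-5t}$.

Each line lies in $Y$ with probability at most $x^{40t}$. For $\ell:=\lfloor a/6\rfloor+1>a/6$ we get
\[
\Pr[h(Y)\ge\ell]\le\Bigl(\frac{em\,x^{40t}}{\ell}\Bigr)^{\ell}
\le\bigl(6e\,k^{2t}x^{40t-1}\bigr)^{\ell}
\le x^{(35t-11)\ell}\le x^{15a},
\]
where the last step uses $t\ge3$. There are at most $(e/x)^a\le x^{-5a}$ sets of size $a$. Hence $\cL$ fails to be sparse with probability at most $\sum_{a\ge1}(3/4)^{10a}<0.1$.
\end{proof}

The next lemma takes the place of the pair count of \cite{AKKO21}.

\begin{lemma}\label{lem:pairs}
Let $G$ be a fixed graph on $E$ with at most $cn^2/t$ edges. The probability that every line of $\cL$ contains an edge of $G$ is at most $\exp(-nk^t)$.
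\end{lemma}

\begin{proof}
Call a vertex \emph{heavy} if its degree exceeds $n/(10^4t)$. The degrees sum to at most $2cn^2/t$, so at most $n/250$ vertices are heavy.

Draw the $40t$ points of a line one at a time, without replacement. Say that a draw \emph{fails} if the point is heavy or adjacent to an earlier point. As long as no draw has failed, the earlier points have at most $40t\cdot n/(10^4t)=n/250$ neighbors in total. At least $n/2$ points remain available, so the next draw fails with probability at most $0.016$. Since $0.984^{40}>1/2$, the line is stable in $G$ with probability at least $2^{-t}\ge k^{-t}$. The lines are independent, so none is stable with probability at most $\exp(-mk^{-t})=\exp(-nk^t)$.
\end{proof}

We can now put the three lemmas together.

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
By Lemmas~\ref{lem:sparse} and~\ref{lem:pairs} and a union bound, with probability at least $0.4$ the family $\cL$ is sparse and every $G\in\cG$ has a stable line. Fix such a family. By Lemma~\ref{lem:plant}, the matroid $\cM(\cL)$ is the disjoint union of $k$ bases, and every $G\in\cG$ has a stable set that is dependent in it.
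\end{proof}

\section{Main Theorems}

\subsection{Covering Circuits by Graphs (Proof of Theorem~\ref{thm:main})}

For the upper bound we treat short and long circuits separately. A \emph{$t$-flower} at an element $v$ is a collection of circuits of size at most $t$ that contain $v$ and are otherwise pairwise disjoint.

\begin{lemma}\label{lem:petals}
For every integer $t\ge1$, every nonempty $k$-coverable matroid has an element $v$ at which each $t$-flower has at most $(2k)^{t-1}$ circuits.
\end{lemma}

\begin{proof}
Let $X$ contain each element independently with probability $p:=1/(2k)$. By Fact~\ref{fact:edmonds}, $|\spn(X)|\le k\cdot\rk(X)\le k|X|$. So $X$ spans at most half of the elements in expectation, and some $v$ satisfies $\Pr[v\in\spn(X)]\le1/2$.

Let $C_1,\dots,C_D$ be a $t$-flower at $v$. The events $C_i\setminus\{v\}\subseteq X$ are independent. Each has probability at least $p^{t-1}$, and each implies $v\in\spn(X)$. Thus $1/2\le\exp(-Dp^{t-1})$, and the bound follows.
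\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first part, take $t:=\max\{3,\lceil\log_k n\rceil\}\le3\log_kn$. Since $n\ge1000$, we have $n\ge80t$. The number of graphs on $E$ is $2^{\binom n2}\le\frac12\exp(nk^t)$. So Theorem~\ref{thm:tech} applies to the family of all graphs with at most $cn^2/t$ edges. This proves the claim with $c_0=c/3$.

For the second part, take $t:=1+\lfloor\frac16\log_kn\rfloor$. Choose $v$ as in Lemma~\ref{lem:petals}, choose a maximal $t$-flower at $v$, and join $v$ to all other elements of its circuits. The number of edges added is at most
\[
(t-1)(2k)^{t-1}\le(4k)^{t-1}\le k^{3(t-1)}\le\sqrt n.
\]
By maximality, every circuit of size at most $t$ through $v$ now contains an edge. Delete $v$ from the matroid, which keeps it $k$-coverable, and repeat. In the end, at most $n^{3/2}$ edges cover all circuits of size at most $t$.

Next, split $E$ into $t$ parts of size at most $\lceil n/t\rceil$ and place a clique on each part. This adds at most $n^2/(2t)\le3n^2/\log_kn$ edges. Every circuit of size more than $t$ has two elements in one part, so the resulting graph covers $\cM$. Finally, $\log_kn\le2\sqrt n$ gives $n^{3/2}\le2n^2/\log_kn$.
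\end{proof}

\subsection{Binary Matroids (Proof of Theorem~\ref{thm:binary})}

We now use the lines of an affine space. Let $q=2^j$, let $E=\bF_q^d$ with $d\ge2$, and let $N=q^d$. Let $W\subseteq\bF_2^E$ be the span of the indicator vectors of all affine lines. Define the binary matroid $\mathcal A_{d,q}$ on $E$ by representing each point by the image of its unit vector in $\bF_2^E/W$. Its rank is $N-\dim W$.

Every line is dependent in $\mathcal A_{d,q}$, and each pair of points lies on exactly one line. A covering graph therefore needs a separate edge for each line, so
\begin{equation}\label{eq:lines}
\tau(\mathcal A_{d,q})\ge\frac{N(N-1)}{q(q-1)}\ge N^{2-2/d}.
\end{equation}
For a suitable $q$, these many dependencies cost little rank.

\begin{lemma}[cf.\ \cite{GKS13}]\label{lem:lift}
Let $w:=\lceil\log_2d\rceil+1$ and $j:=w2^{dw}$. Then $\dim W\le N/2$.
\end{lemma}

\begin{proof}
The line--point incidence matrix has the same rank over $\bF_2$ and over $\bF_q$. So it suffices to find $N/2$ linearly independent functions $E\to\bF_q$ that sum to zero on every line.

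The monomials $x_1^{a_1}\cdots x_d^{a_d}$ with $0\le a_i\le q-1$ form a basis of $\bF_q^E$. Write the exponents with $j$ bits, and divide the bit positions into $2^{dw}$ blocks of $w$ consecutive positions. Call a monomial \emph{good} if there is a block on which all of $a_1,\dots,a_d$ vanish. The fraction of monomials that are not good is $(1-2^{-dw})^{2^{dw}}<1/2$.

Restrict a good monomial to a line $\{y+\lambda z:\lambda\in\bF_q\}$. Squaring is additive in $\bF_q$. Hence the restriction is a linear combination of powers $\lambda^b$ with $b=b_1+\dots+b_d$, where the one-bits of $b_i$ are among those of $a_i$. Recall that $\sum_{\lambda\in\bF_q}\lambda^b=0$ unless $b$ is a positive multiple of $q-1$.

Suppose $b>0$. Multiplication by $2$ modulo $q-1$ rotates a $j$-bit string cyclically. Rotate all the $b_i$ by the same number $s$ of positions, so that the common zero block occupies the top $w$ positions. The resulting integers $b_i'$ satisfy
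\[
\sum_i b_i'\equiv2^sb\pmod{q-1}
\qquad\text{and}\qquad
0<\sum_ib_i'<d\,2^{j-w}\le q/2.
\]
So $q-1$ does not divide $b$. Thus every good monomial sums to zero on every line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Choose $q$ as in Lemma~\ref{lem:lift} and let $B$ be a base of $\mathcal A_{d,q}$, so that $|B|\ge N/2$. Translations permute the lines, so every translate $B+y$ is a base. For any $S\subseteq E$, averaging over a uniform $y\in E$ gives
\begin{equation}\label{eq:translate}
\rk(S)\ge\mathbb E_y\,|S\cap(B+y)|=\frac{|S||B|}{N}\ge\frac{|S|}2.
\end{equation}
By Fact~\ref{fact:edmonds}, $E$ splits into two independent sets. Extend each of them to a base using new parallel copies of existing elements. The result is a binary matroid $\cM$ on $n\le2N$ elements that is the disjoint union of two bases. A graph covering $\cM$ induces on $E$ a graph covering $\mathcal A_{d,q}$. By \eqref{eq:lines}, $\tau(\cM)\ge(n/2)^{2-2/d}$. Letting $d\to\infty$ proves the theorem.
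\end{proof}

A small case already refutes Conjecture~\ref{conj:cover}. Take $d=2$ and $q=8$. The equality $b_1+b_2=7$ or $b_1+b_2=14$ requires each of the three bits to be set in $a_1$ or in $a_2$. Only $27$ monomials have this property, so $\dim W\le27$ and \eqref{eq:translate} holds. The truncation of $\mathcal A_{2,8}$ to rank $32$ is then the disjoint union of two bases. Covering it takes at least $72$ edges, one for each line. A graph of maximum degree two on its $64$ elements has at most $64$ edges.

\subsection{Partition Reductions (Proof of Theorem~\ref{thm:partition})}

We use the following standard facts about gammoids.

\begin{fact}[see \cite{Ing77}]\label{fact:gammoid}
Duals of transversal matroids are gammoids. Restrictions and truncations of gammoids are gammoids. Every gammoid is strongly base orderable.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Take $k=2$, $t=5$ and $\gamma:=c/5$. Let $\cG$ consist of all graphs on $E$ that are disjoint unions of at most $1/\gamma+1$ cliques, each on at most $2\gamma n$ vertices. These graphs have at most $\gamma n^2=cn^2/t$ edges, and
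\[
|\cG|\le(1/\gamma+1)^n\le e^{18n}\le\tfrac12\exp(n2^5).
\]
Let $\cM=\cM(\cL)$ be the matroid constructed in the proof of Theorem~\ref{thm:tech}. Its rank is $R=n/2$.

Suppose $\cM$ has a partition reduction with all parts of size at most $\gamma n$. As long as two parts have size at most $\gamma n$, merge them. Merging only adds edges, and it ends with a graph in $\cG$. That graph covers $\cM$, a contradiction.

Now let $\cM'$ be the truncation of $\cM$ to rank $R/2$. It is $4$-coverable, and each of its partition reductions is also one of $\cM$. It remains to show that $\cM'$ is strongly base orderable.

Let $S$ be the union of two bases of $\cM'$. Then $\delta(S)\le|S|\le R$, so some small set $Z\supseteq S$ has $\delta(Z)=r(S)$. For every small $Y$ we have $r(Y\cup Z)\ge r(S)=\delta(Z)$, and then \eqref{eq:uncross} gives $\delta(Y\cap Z)\le\delta(Y)$. Hence the rank in $\cM'$ of a set $T\subseteq S$ is
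\[
\min\Bigl\{R/2,\ \min_{T\subseteq Y\subseteq Z}\delta(Y)\Bigr\}.
\]
Let $L_1,\dots,L_g$ be the lines contained in $Z$, and write $L_J:=\bigcup_{i\in J}L_i$. By Hall's theorem, the transversal matroid that they define on $Z$ has rank function $\rho(U)=\min_J(|U\cap L_J|+g-|J|)$. Sparsity gives $|L_J|\ge|J|$, so $\rho(Z)=g$. Its dual therefore has rank function
\[
|T|+\rho(Z\setminus T)-g=\min_J\bigl(|T\cup L_J|-|J|\bigr)=\min_{T\subseteq Y\subseteq Z}\delta(Y).
\]
By Fact~\ref{fact:gammoid}, the restriction of $\cM'$ to $S$ is strongly base orderable. This supplies the required bijection between the two bases.
\end{proof}

\subsection{List Coloring Two Matroids (Proof of Theorem~\ref{thm:list})}

Let $u_1,u_2,u_3$ be the standard basis of $\bF_2^3$. A \emph{gadget} is the binary matroid on the following $3k$ elements: for each $i$, a set $U_i$ of $k-1$ parallel copies of $u_i$, together with
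\[
f_1=u_2+u_3,\qquad f_2=u_1+u_3,\qquad f_3=u_1+u_2.
\]
This is the graphic matroid of $K_4$, with each of the three edges at one vertex taken $k-1$ times. A coloring of a gadget from a set of $k$ colors is \emph{valid} if every color class is independent and the $k$ elements of $U_3\cup\{f_3\}$ get distinct colors. In a valid coloring, each $U_i$ misses exactly one color, which we call $\mu_i$.

\begin{lemma}\label{lem:gadget}
In every valid coloring $\mu_1\ne\mu_2$, the element $f_2$ has color $\mu_1$, and the element $f_1$ has color $\mu_2$. Conversely, every ordered pair of distinct colors occurs as $(\mu_1,\mu_2)$ in a valid coloring.
\end{lemma}

\begin{proof}
There are $3k$ elements and the rank is $3$, so every color class is a base. Consequently, each color appears on $f_1,f_2,f_3$ as many times as it appears among $\mu_1,\mu_2,\mu_3$.

By validity, $f_3$ has color $\mu_3$. Since $\{u_1,u_2,f_3\}$ is dependent, $\mu_3\in\{\mu_1,\mu_2\}$. By the symmetry between the indices $1$ and $2$, assume that $\mu_3=\mu_1$. Since $\{f_1,f_2,f_3\}$ is dependent, $\mu_2\ne\mu_1$. The class of color $\mu_2$ thus consists of a copy of $u_1$, a copy of $u_3$ and one of the $f_i$. This is not $f_2=u_1+u_3$, and it is not $f_3$, which has color $\mu_1$. So it is $f_1$, and then $f_2$ has color $\mu_1$.

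For the converse, give the first color to $\{u_2,f_2,f_3\}$ and the second to $\{u_1,u_3,f_1\}$. Give each remaining color to a copy of $\{u_1,u_2,u_3\}$.
\end{proof}

We view a gadget as having two \emph{channels}. One has entrance $U_1$ and exit $f_2$, and the other has entrance $U_2$ and exit $f_1$. The lemma says that each channel carries the color missing from its entrance to its exit, and that the two channels carry different colors.

\begin{lemma}\label{lem:equal}
For every $s\ge1$ there are a graphic matroid, a partition matroid on the same elements, and $s$ elements called \emph{terminals}, each forming a part by itself, with the following property. In every proper coloring from a set of $k$ colors, all terminals have the same color, and each of the $k$ colors can occur in this way.
\end{lemma}

\begin{proof}
Let $H$ be the graph formed by a clique on $k-1$ vertices and $s$ \emph{outer} vertices, each adjacent to exactly the vertices of the clique. In a proper $k$-coloring of $H$ all outer vertices have the same color, and that color is arbitrary.

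The graphic matroid is the direct sum of one gadget for each edge of $H$. Assign the two channels of each gadget to the two ends of its edge, and order the channels assigned to each vertex arbitrarily. The partition matroid has the following parts:
\begin{itemize}
\item the set $U_3\cup\{f_3\}$ in each gadget;
\item for any two consecutive channels of a vertex, the exit of the first together with the entrance of the second;
\item for each vertex, the entrance of its first channel as one part, and the exit of its last channel as another.
\end{itemize}
The terminals are the last exits of the outer vertices.

A proper coloring from $k$ colors is valid on every gadget. Given this, a part of the second kind has distinct colors exactly when its two channels carry the same color, and parts of the third kind impose nothing further. So all channels of a vertex carry one color. By Lemma~\ref{lem:gadget}, the vertex colorings that arise are exactly the proper $k$-colorings of $H$.
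\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $G$ be the complete bipartite graph $K_{k,k^k}$. Give the $k$ vertices on one side pairwise disjoint lists of size $k$, and give the vertices on the other side the $k^k$ transversals of those lists. As is well known, $G$ has no proper coloring from these lists: the colors chosen on the first side exhaust the list of some vertex on the second.

For each vertex $x$ of $G$, take a copy of the construction in Lemma~\ref{lem:equal} with one terminal for each edge at $x$. Let $\cM$ be the direct sum of the graphic matroids. Let $\cN$ be the direct sum of the partition matroids, except that the two terminals belonging to each edge of $G$ are merged into one part.

Since $k\ge2$, the graph $G$ has a proper $k$-coloring. By Lemma~\ref{lem:equal}, it extends to a proper $k$-coloring for $\cM$ and $\cN$. A single gadget needs $k$ colors, so $\chi(\cM,\cN)=k$.

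Now give every element in the copy for $x$ the list of $x$. In a proper coloring from these lists, all terminals of $x$ would share one color from the list of $x$. The merged parts would force these colors to differ on adjacent vertices. This would color $G$ properly from its lists, which is impossible. Hence $\chi_\ell(\cM,\cN)>k$.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} is tight for general matroids, but we do not know whether a $2$-coverable binary matroid can have $\tau\ge n^2/(\log n)^{O(1)}$. If $\tau>n^2/t$, then the deletion argument in our upper bound must reach a restriction in which every element has a $t$-flower with more than $n/(2t^2)$ circuits. In the binary case this is a linear code of rate at least $1/2$ in which every coordinate has that many disjoint repair sets of size less than $t$. The question is thus tied to the existence of constant-rate locally correctable codes with few queries.

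Theorem~\ref{thm:list} establishes only a gap of one, and it would be interesting to know whether $\chi_\ell-\chi$ can be unbounded. Our results also leave open the conjecture of Aharoni and Berger that any two $k$-coverable matroids satisfy $\chi\le k+1$.

\begin{thebibliography}{DGGW20}
\small

\bibitem[AB06]{AB06} R.~Aharoni and E.~Berger. The intersection of a matroid and a simplicial complex. \emph{Trans. Amer. Math. Soc.} 358, 2006.

\bibitem[AKKO21]{AKKO21} D.~Abdolazimi, A.~R. Karlin, N.~Klein and S.~Oveis Gharan. Matroid partition property and the secretary problem. arXiv preprint, 2021; \emph{ITCS}, 2023.

\bibitem[AMP+26]{AMP26} S.~Arndt, B.~Moseley, K.~Pruhs, C.~Swamy and M.~Zlatin. Approximation algorithms for matroid-intersection coloring with applications to Rota's basis conjecture. arXiv:2604.03735, 2026.

\bibitem[BG25]{BG25} E.~Berger and H.~Guo. Coloring the intersection of two matroids. \emph{Proc. Amer. Math. Soc.}, 2025.

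\bibitem[BH18]{BH18} M.-F. Balcan and N.~J.~A. Harvey. Submodular functions: learnability, structure, and optimization. \emph{SIAM J. Comput.} 47, 2018.

\bibitem[BS21]{BS21} K.~B\'erczi and T.~Schwarcz. Complexity of packing common bases in matroids. \emph{Math. Program.} 188, 2021.

\bibitem[BS22]{BS22} K.~B\'erczi and T.~Schwarcz. Rainbow and monochromatic circuits and cocircuits in binary matroids. \emph{Discrete Math.} 345, 2022.

\bibitem[BS24]{BS24} K.~B\'erczi and T.~Schwarcz. Partitioning into common independent sets via relaxing strongly base orderability. \emph{J. Combin. Theory Ser. A} 202, 2024.

\bibitem[BSY21]{BSY21} K.~B\'erczi, T.~Schwarcz and Y.~Yamaguchi. List coloring of two matroids through reduction to partition matroids. \emph{SIAM J. Discrete Math.} 35, 2021.

\bibitem[DGGW20]{DGGW20} Z.~Dvir, S.~Gopi, Y.~Gu and A.~Wigderson. Spanoids---an abstraction of spanning structures, and a barrier for LCCs. \emph{SIAM J. Comput.} 49, 2020.

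\bibitem[DM76]{DM76} J.~Davies and C.~McDiarmid. Disjoint common transversals and exchange structures. \emph{J. London Math. Soc.} 14, 1976.

\bibitem[Edm65]{Edm65} J.~Edmonds. Minimum partition of a matroid into independent subsets. \emph{J. Res. Nat. Bur. Standards} 69B, 1965.

\bibitem[FNSW11]{FNSW11} M.~Feldman, J.~Naor, R.~Schwartz and J.~Ward. Improved approximations for $k$-exchange systems. \emph{ESA}, 2011.

\bibitem[FSZ16]{FSZ16} M.~Feldman, O.~Svensson and R.~Zenklusen. Online contention resolution schemes. \emph{SODA}, 2016.

\bibitem[Gal95]{Gal95} F.~Galvin. The list chromatic index of a bipartite multigraph. \emph{J. Combin. Theory Ser. B} 63, 1995.

\bibitem[GKS13]{GKS13} A.~Guo, S.~Kopparty and M.~Sudan. New affine-invariant codes from lifting. \emph{ITCS}, 2013.

\bibitem[Guo24]{Guo24} H.~Guo. The list chromatic number of the intersection of two generalized partition matroids. arXiv preprint, 2024.

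\bibitem[HKK24]{HKK24} F.~H\"orsch, T.~Kaiser and M.~Kriesell. Rainbow bases in matroids. \emph{SIAM J. Discrete Math.} 38, 2024.

\bibitem[Hru93]{Hru93} E.~Hrushovski. A new strongly minimal set. \emph{Ann. Pure Appl. Logic} 62, 1993.

\bibitem[Ing77]{Ing77} A.~W. Ingleton. Transversal matroids and related structures. In \emph{Higher Combinatorics}, Reidel, 1977.

\bibitem[Kir13]{Kir13} T.~Kir\'aly. Open questions on matroids and list colouring. \emph{Midsummer Combinatorial Workshop}, 2013.

\bibitem[KT00]{KT00} J.~Katz and L.~Trevisan. On the efficiency of local decoding procedures for error-correcting codes. \emph{STOC}, 2000.

\bibitem[LMP22]{LMP22} M.~Leichter, B.~Moseley and K.~Pruhs. On the impossibility of decomposing binary matroids. \emph{Oper. Res. Lett.} 50, 2022.

\bibitem[Sey98]{Sey98} P.~D. Seymour. A note on list arboricity. \emph{J. Combin. Theory Ser. B} 72, 1998.

\end{thebibliography}

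\end{document}
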